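\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bN}{\mathbf N}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bC}{\mathbf C}
\newcommand{\bS}{\mathbf S}
\newcommand{\bbR}{\mathbb R}
\newcommand{\rT}{\mathrm T}
\newcommand{\cE}{\mathcal E}
\newcommand{\ep}{\varepsilon}

\title{\textsc{A short proof of the scaling limit\\ for unrooted trees with a given diameter}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sample an unrooted unlabelled plane tree with diameter $\lfloor rp\rfloor$ with probability
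proportional to $\prod_v\mu_p(\deg(v)-1)$, where $\mu_p$ is a critical or subcritical offspring law.
Wang (2016) showed that, under the hypotheses of the Duquesne--Le Gall invariance principle, the
rescaled tree converges to the unrooted L\'evy tree with diameter $r$. We give a simpler proof under
the same hypotheses. It rests on monotonicity: a Galton--Watson tree with a prescribed height can be
squeezed between two trees whose heights are only required to lie in macroscopic intervals.
\end{abstract}

\section{Introduction}

L\'evy trees were introduced by Le Gall \& Le Jan \cite{LGLJ}, and Duquesne \& Le Gall \cite{DLG}
obtained them as limits of Galton--Watson trees conditioned to reach a large height. Duquesne \& Wang
\cite{DW} defined the \emph{unrooted} L\'evy tree with diameter $r$ by gluing together the roots of
two independent L\'evy trees with height $r/2$. Wang \cite{Wang} then proved that this tree is the
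scaling limit of weighted plane trees with a prescribed diameter. The purpose of this note is to
simplify the proof of Wang's theorem, stated below as Theorem~\ref{main}. For the same weights with a
prescribed number of vertices, see Ramzews \& Stufler \cite{RS}.

There are two difficulties. The first is to find the limit of Galton--Watson trees conditioned on
their \emph{exact} height (Proposition~\ref{height}). Le Gall \cite{LG} did this in the Brownian
case; see also Bertoin, Curien \& Riera \cite[Section 8.1.2]{BCR}. The general case is treated in
\cite{Wang} by extracting a subtree around the highest vertex. That argument requires a continuity
theorem for the extraction map. It also requires the uniqueness of the highest point of a L\'evy tree
and the Williams decomposition of Abraham \& Delmas \cite{AD}, in order to check the hypotheses of
the continuity theorem and to identify the limit. The second difficulty is that the two halves of the
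unrooted tree are not independent, since the tree may be symmetric or may have three long arms at its
center. In \cite{Wang}, these events are controlled by estimates on iterated generating functions and
by the absence of atoms in the law of the mass of a conditioned L\'evy tree.

None of these tools is used here. The conditioned Galton--Watson laws increase with the height for
the order ``is a subtree of'', and this order passes to weak limits. Proposition~\ref{height} then
follows by squeezing. It shows in turn that trees with heights $n$ and $n-1$ have asymptotically the
same size, which leaves no room for a third long arm. Symmetry is excluded by writing down the most
likely tree of a given height. About the L\'evy tree conditioned on its height, we use only the
properties that define it.

Two ideas are kept from \cite{Wang}, and are proved again below: cutting the tree at a central edge,
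and finding a conditioned tree inside a taller one. The latter also underlies the construction of
Geiger \& Kersting \cite{GK}. The squeezing is modelled on the classical proof of the monotone density
theorem \cite[Theorem 1.7.2]{BGT}, and the facts on stochastic orders that it uses are standard; see
Kamae, Krengel \& O'Brien \cite{KKO}.

\medskip
Section~\ref{sec:not} fixes the notation and Section~\ref{sec:res} contains the statements.
Sections~\ref{sec:height} and~\ref{sec:main} contain the proofs.

\section{Preliminaries and notation}\label{sec:not}

\subsection{Ordered rooted trees and Galton--Watson trees}

All discrete trees are finite. For an ordered rooted tree $t$, write $|t|$ for its number of vertices
and $\Gamma(t)$ for its height. For a vertex $u$, write $k_u(t)$ for its number of children and
$\theta_ut$ for the subtree formed by $u$ and its descendants. If $u$ is a child of the root, we call
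$\theta_ut$ a \emph{branch} of $t$. A branch is \emph{tall} if its height is $\Gamma(t)-1$. When
$\Gamma(t)\ge1$, let $\nu(t)\geq 1$ be the number of tall branches, and let $A(t)$ and $B(t)$ be the
first and the last of them.

The \emph{contour function} $C_s(t)$, $0\le s\le 2(|t|-1)$, records the distance to the root during a
left-to-right tour of $t$ at unit speed. It is set to $0$ at later times.

Throughout, an \emph{offspring law} is a probability $\mu$ on $\{0,1,2,\dots\}$ with
$\sum_k k\mu(k)\le1$ and $\mu(0)+\mu(1)<1$. A GW($\mu$)-tree is a random ordered rooted tree with law
$P_\mu(t)=\prod_{u\in t}\mu(k_u(t))$. Every height $n\ge0$ has positive probability.

\subsection{Plane trees}

A \emph{plane tree} is an unrooted unlabelled tree drawn in the oriented plane, up to orientation
preserving homeomorphisms. Equivalently, it is a tree with a cyclic order around each vertex, up to
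isomorphism. When speaking of its edges, we fix a representative. An oriented edge $\ep=(v,c)$ turns a
plane tree $t$ into an ordered rooted tree with root $v$ and first child $c$, whose contour function
is denoted by $C(t,\ep)$.

Suppose that $t$ has diameter $k\ge1$. An oriented edge is \emph{central} if it is the
$\lceil k/2\rceil$-th edge of some oriented self-avoiding path of length $k$. All these paths have the
same midpoint, so this agrees with the definition in \cite{Wang}. Namely, for odd $k$ the central
edges are the two orientations of the middle edge. For even $k$ they are the edges $(v,c)$ such that
$c$ is the middle vertex and $v$ lies on the path from $c$ to some vertex at distance $k/2$.

For an offspring law $\mu$, put $W_\mu(t)=\prod_{v}\mu(\deg(v)-1)$, and let $Z_k(\mu)$ be the total
weight of the plane trees with diameter $k$. On these trees, define $Q^\mu_k=W_\mu/Z_k(\mu)$. The
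proof of Lemma~\ref{cut} shows that $0<Z_k(\mu)\le1$, so $Q^\mu_k$ is a probability.

\subsection{L\'evy trees}

Let $\bC=\bC(\bbR_+,\bbR_+)$, with the topology of locally uniform convergence. For $f\in\bC$, put
$\Gamma(f)=\sup f$ and $\zeta(f)=\sup\{s:f(s)>0\}$. Let $X$ be a L\'evy process with
$\bE[e^{-qX_s}]=e^{s\Psi(q)}$, where
\begin{equation}\label{psi}
\Psi(q)=\alpha q+\beta q^2+\int_{(0,\infty)}(e^{-qx}-1+qx)\,\pi(dx),
\qquad \int_1^\infty\frac{dq}{\Psi(q)}<\infty,
\end{equation}
with $\alpha,\beta\ge0$ and $\int(x\wedge x^2)\,\pi(dx)<\infty$. Let $\bN$ be the excursion measure of
the $\Psi$-height process $H$; it is a measure on $\bC$. We use the following two facts, both of
which are recalled in \cite[Section 1]{DW}.

\begin{itemize}
\item[(N1)] (\cite[Chapter 1]{DLG}) $\bN$-a.e., $H_0=0$, $0<\zeta(H)<\infty$ and $H>0$ on
$(0,\zeta(H))$. Under $\bN$, the height $\Gamma$ has a positive density on $(0,\infty)$, and
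$\bN(\Gamma\ge a)<\infty$ for $a>0$.
\item[(N2)] (\cite{AD}) There are probabilities $\bN(\,\cdot\,|\,\Gamma=h)$ on $\bC$, carried by
$\{\Gamma=h\}$ and weakly continuous in $h\in(0,\infty)$, such that
$\bN=\int_0^\infty\bN(\Gamma\in dh)\,\bN(\,\cdot\,|\,\Gamma=h)$.
\end{itemize}

Property (N2) characterizes the conditional laws. Let $H$ and $H'$ be independent with law
$\bN(\,\cdot\,|\,\Gamma=r/2)$. The law $\bQ_r$ of the \emph{unrooted $\Psi$-L\'evy tree with
diameter $r$} is the law of their concatenation $s\mapsto H_s+H'_{(s-\zeta(H))_+}$.

\section{Main results}\label{sec:res}

Fix $\Psi$ as in \eqref{psi}, offspring laws $(\mu_p)_{p\ge1}$, and a nondecreasing sequence of
positive integers $(b_p)_{p\ge1}$. Let $J^{(p)}_1,J^{(p)}_2,\dots$ be independent with law $\mu_p$,
and let $g^{\mu_p}_n$ be the $n$-th iterate of the generating function of $\mu_p$. The hypotheses of
\cite{Wang} are
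\begin{equation}\label{hyp}
\frac p{b_p}\sum_{i=1}^{b_p}\big(J^{(p)}_i-1\big)\xrightarrow[p\to\infty]{(d)}X_1
\qquad\text{and}\qquad
\liminf_{p\to\infty}\big(g^{\mu_p}_{\lfloor pa\rfloor}(0)\big)^{b_p/p}>0\quad\text{for all }a>0 .
\end{equation}
They imply that $p/b_p\to0$. Indeed, the rescaled sum takes values in $(p/b_p)\mathbb Z$, whereas
\eqref{psi} forces $\beta>0$ or $\pi((0,\infty))=\infty$, in which case $X_1$ has no atom
\cite[Theorem 27.4]{Sato}.

We record each path together with a \emph{duration} $z$, and work in the closed subspace
\[
\bS=\big\{(f,z)\in\bC\times\bbR_+ :\ f(0)=0\text{ and }f=0\text{ on }[z,\infty)\big\}
\]
of $\bC\times\bbR_+$. Convergence in $\bS$ implies uniform convergence of the paths, so $\Gamma$ is
continuous on $\bS$. An ordered rooted tree $t$ is represented by
\[
\phi_p(t)=\Big(\big(p^{-1}C_{2b_ps}(t)\big)_{s\ge0}\,,\ \frac{|t|-1}{b_p}\Big)\in\bS .
\]
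Let $\tau_p$ be a GW($\mu_p$)-tree. The invariance principle of Duquesne \& Le Gall says that, under
\eqref{hyp}, for every $a>0$,
\begin{equation}\label{DLG}
\phi_p(\tau_p)\ \text{ under }\ \bP\big(\cdot\,\big|\,\Gamma(\tau_p)\ge\lfloor pa\rfloor\big)
\quad\xrightarrow[p\to\infty]{(d)}\quad
\big(H,\zeta(H)\big)\ \text{ under }\ \bN(\,\cdot\,|\,\Gamma\ge a).
\end{equation}
This is \cite[Proposition 2.5.2]{DLG}; see the remark following it for contour functions, and its
proof for the joint convergence of the durations. The proof in \cite{Wang} starts from the same
statement. It is the only limit theorem for trees that we use.

Let $\tau^n_p$ be distributed as $\tau_p$ given $\Gamma(\tau_p)=n$, and let $P_{p,n}$ be the law of
$\phi_p(\tau_p^n)$. Let $N_h$ be the law of $(H,\zeta(H))$ under $\bN(\,\cdot\,|\,\Gamma=h)$.

\begin{prop}\label{height}
Assume \eqref{psi} and \eqref{hyp}. If $n_p$ are integers with $n_p/p\to h\in(0,\infty)$, then
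$P_{p,n_p}\to N_h$ weakly on $\bS$.
\end{prop}

\begin{thm}\label{main}
Assume \eqref{psi} and \eqref{hyp}. Let $k_p$ be integers with $k_p/p\to r\in(0,\infty)$. Let $\rT_p$
have law $Q^{\mu_p}_{k_p}$ and, given $\rT_p$, let $\cE_p$ be uniform among its central edges. Then
the law of
\[
\big(p^{-1}C_{2b_ps}(\rT_p,\cE_p)\big)_{s\ge0}
\]
converges weakly on $\bC$ to $\bQ_r$.
\end{thm}

\begin{rem}
The choices $n_p=\lfloor hp\rfloor$ and $k_p=\lfloor rp\rfloor$ give Proposition 2 and Theorem 3 of
\cite{Wang}, in the numbering of the arXiv version.
\end{rem}

\section{Proof of Proposition \ref{height}}\label{sec:height}

\paragraph{The subtree order.} For two points of $\bS$, write $(f,z)\preceq(f',z')$ if $z\le z'$ and
there exists $a\in[0,z'-z]$ such that
\[
f(s)=f'(a+s)-f'(a)\qquad\text{for all }s\in[0,z].
\]
For instance, $\phi_p(\theta_ut)\preceq\phi_p(t)$ for every vertex $u$ of $t$. For probabilities on
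$\bS$, write $\lambda\preceq\lambda'$ if they have a coupling that is almost surely ordered in this
way. This relation has three elementary properties.

\begin{itemize}
\item[(O1)] \emph{If $\lambda_j\preceq\lambda'_j$ for all $j$ and $(\lambda'_j)$ is tight, then
$(\lambda_j)$ is tight.} Going down in the order increases neither the duration nor the modulus of
continuity, so this follows from the Arzel\`a--Ascoli theorem.
\item[(O2)] \emph{If $\lambda_j\preceq\lambda'_j$, $\lambda_j\to\lambda$ and $\lambda'_j\to\lambda'$,
then $\lambda\preceq\lambda'$.} The set of ordered pairs is closed in $\bS^2$, as one sees by
extracting a convergent subsequence of the shifts $a$. The couplings are tight, and any of their
limit points is carried by this closed set.
\item[(O3)] \emph{If $\lambda\preceq\lambda'\preceq\lambda$, then $\lambda=\lambda'$.} We have
$\lambda[e^{-z}]=\lambda'[e^{-z}]$, so the two durations in an ordered coupling are a.s.\ equal.
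Ordered points with equal durations coincide.
\end{itemize}

\begin{lem}\label{nest}
For $n\ge1$, both $A(\tau^n_p)$ and $B(\tau^n_p)$ are distributed as $\tau^{n-1}_p$. Consequently,
$P_{p,m}\preceq P_{p,n}$ whenever $m\le n$.
\end{lem}

\begin{proof}
Condition $\tau_p$ on the list of the heights of its branches. A branch whose listed height is $j$ is
then distributed as $\tau^j_p$. The list determines $\Gamma(\tau_p)$ and the positions of the first
and last tall branches, which gives the first claim. For the second, apply $A$ to $\tau^n_p$
repeatedly, $n-m$ times.
\end{proof}

Below, $I$ and $J$ denote compact subintervals of $(0,\infty)$ with positive length. For large $p$,
let $P_{p,I}$ be the law of $\phi_p(\tau_p)$ given $\Gamma(\tau_p)\in pI$. It is a mixture of the laws
$P_{p,n}$, $n\in pI$. Let $N_I$ be the law of $(H,\zeta(H))$ under $\bN(\,\cdot\,|\,\Gamma\in I)$.
Take $a<\min I$ in \eqref{DLG}. By (N1), the event $\{\Gamma\in I\}$ has positive probability and
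negligible boundary under the limit law. Hence
\begin{equation}\label{window}
P_{p,I}\xrightarrow[p\to\infty]{}N_I .
\end{equation}
Together with Lemma~\ref{nest} and (O2), this gives
\begin{equation}\label{mono}
N_I\preceq N_J\qquad\text{if }\max I\le\min J .
\end{equation}
Moreover, $P_{p,I}$ is invariant under the time reversal $(f,z)\mapsto\big(f((z-\cdot)_+),z\big)$,
because a tree and its mirror image have the same height and the same probability. Time reversal is
continuous on $\bS$, so $N_I$ is invariant too.

Fix $h>0$. For $0<\delta<h/2$, put
\[
I_\delta=[h-2\delta,h-\delta]\qquad\text{and}\qquad J_\delta=[h+\delta,h+2\delta].
\]
The next lemma says that the continuity in (N2) extends to the durations.

\begin{lem}\label{shrink}
As $\delta\to0$, both $N_{I_\delta}$ and $N_{J_\delta}$ converge weakly on $\bS$ to $N_h$.
\end{lem}

\begin{proof}
By \eqref{mono}, both families lie below $N_{[2h,3h]}$, so they are tight by (O1). Let $\lambda^-$ be
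a limit point of $N_{I_\delta}$ and $\lambda^+$ a limit point of $N_{J_\delta}$ as $\delta\to0$. By
(N2), the path $f$ has law $\bN(\,\cdot\,|\,\Gamma=h)$ under each of them. It remains to show that
$z=\zeta(f)$ a.s.

Let $\ell\le z$ be the Lebesgue measure of $\{s:f(s)>0\}$. We have $N_{I_\delta}\preceq N_{I_\eta}$
for $\eta\le\delta/2$, and thus $N_{I_\delta}\preceq\lambda^-$ by (O2). In an ordered coupling, the
smaller path is positive inside its time interval by (N1), so its duration is at most the value of
$\ell$ for the larger path. Therefore $\lambda^-[e^{-\ell}]\le N_{I_\delta}[e^{-z}]$. Letting
$\delta\to0$ along the sequence that defines $\lambda^-$, we get
$\lambda^-[e^{-\ell}]\le\lambda^-[e^{-z}]$. Hence $\ell=z$, $\lambda^-$-a.s.

In particular, $\inf\{s:f(s)>0\}=0$ a.s.\ under $\lambda^-$. This event involves $f$ only, so it is
also almost sure under $\lambda^+$. Both laws inherit the invariance under time reversal. Hence
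$\sup\{s:f(s)>0\}=z$ a.s.\ under both.
\end{proof}

\begin{proof}[Proof of Proposition \ref{height}]
Fix $\delta$. For large $p$, Lemma~\ref{nest} gives
\[
P_{p,I_\delta}\preceq P_{p,n_p}\preceq P_{p,J_\delta}.
\]
By \eqref{window} and (O1), the sequence $(P_{p,n_p})$ is tight. By (O2), any limit point $\lambda$
satisfies $N_{I_\delta}\preceq\lambda\preceq N_{J_\delta}$. Let $\delta\to0$. Lemma~\ref{shrink} and
(O2) give $N_h\preceq\lambda\preceq N_h$, so $\lambda=N_h$ by (O3).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

\paragraph{Preliminary estimates on GW-trees.} The two limits below will rule out, respectively, a
third central edge and a symmetry.

\begin{lem}\label{rare}
Assume \eqref{psi} and \eqref{hyp}. If $n=n_p$ satisfies $n/p\to h\in(0,\infty)$, then
\[
\bP\big(\nu(\tau^{n}_p)\ge2\big)\xrightarrow[p\to\infty]{}0
\qquad\text{and}\qquad
\max_t\,\bP\big(\tau^{n}_p=t\big)\xrightarrow[p\to\infty]{}0 .
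\]
\end{lem}

\begin{proof}
Let $x_p$, $y_p$ and $z_p$ be the durations of the images under $\phi_p$ of $A(\tau^n_p)$,
$B(\tau^n_p)$ and $\tau^n_p$. By Lemma~\ref{nest} and Proposition~\ref{height}, all three converge in
distribution to the same law on $(0,\infty)$. We always have $z_p\ge x_p$, and $z_p\ge x_p+y_p$ if
there are at least two tall branches. Thus
\[
\bE\Big[e^{-x_p}\big(1-e^{-y_p}\big)\mathbf 1_{\{\nu(\tau^n_p)\ge2\}}\Big]
\le\bE[e^{-x_p}]-\bE[e^{-z_p}]\longrightarrow0 .
\]
The first limit follows, since $(x_p)$ and $(y_p)$ are tight in $(0,\infty)$.

Next, let $j\ge1$ maximize $\mu_p(j)\mu_p(0)^{j-1}$, and call the maximum $M$. In a tree $t$ with
height $n$, choose a line of descent $u_0,\dots,u_n$ from the root. The vertex $u_n$ is a leaf, and
each subtree branching off the line contains a leaf. Hence
\[
P_{\mu_p}(t)\le\mu_p(0)\prod_{i=0}^{n-1}\mu_p\big(k_{u_i}(t)\big)\,\mu_p(0)^{k_{u_i}(t)-1}
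\le\mu_p(0)M^n .
\]
Equality holds if $u_0,\dots,u_{n-1}$ have $j$ children each and all other vertices are leaves. There
are $j^{n-1}$ such trees, one for each choice of the birth ranks of $u_1,\dots,u_{n-1}$. So either the
largest probability is shared by at least $2^{n-1}$ trees, or it is attained by the path with $n$
edges. In both cases,
\[
\max_t\,\bP(\tau^n_p=t)\le2^{1-n}+\bP(z_p=n/b_p).
\]
This tends to $0$ because $n/b_p\to0$ and $(z_p)$ is tight in $(0,\infty)$.
\end{proof}

\paragraph{Plane trees cut at a central edge.} Removing an oriented edge $\ep=(v,c)$ from a plane tree
$t$ leaves two ordered rooted trees: $t_-$ with root $v$, and $t_+$ with root $c$. The children of
each root are listed in cyclic order, starting just after the removed edge. Conversely, every pair
$(t_-,t_+)$ arises from exactly one plane tree $t$, obtained by joining the two roots. Each vertex of
degree $d$ in $t$ has $d-1$ children in $t_-$ or $t_+$, so
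\begin{equation}\label{weight}
W_\mu(t)=P_\mu(t_-)\,P_\mu(t_+).
\end{equation}

\begin{lem}\label{cut}
Let $k\ge2$, $n=\lfloor(k-1)/2\rfloor$ and $m=\lfloor k/2\rfloor$. Cut a tree with law $Q^{\mu_p}_k$
at a uniform central edge, and call the result $(\rT_-,\rT_+)$. Let $\sigma_-$ and $\sigma_+$ be
independent and distributed as $\tau^n_p$ and $\tau^m_p$. Then the total variation distance between
the laws of $(\rT_-,\rT_+)$ and $(\sigma_-,\sigma_+)$ is at most
\[
\kappa=\bP\big(\nu(\tau^m_p)\ge2\big)+\max_t\,\bP\big(\tau^n_p=t\big).
\]
\end{lem}

\begin{proof}
Note that $n+1+m=k$ and $2n\le 2m\le k$. Cutting a tree with diameter $k$ at a central edge gives
trees with heights at least $n$ and $m$, and then exactly $n$ and $m$, since no path is longer than
$k$. Conversely, joining trees $t_-$ and $t_+$ with heights $n$ and $m$ gives a tree $t$ with diameter
$k$, in which the new edge is central.

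For such a pair, let $\rho(t_-,t_+)\in(0,1]$ be the proportion of the central edges of $t$ at which
the cut produces $(t_-,t_+)$. For each $t$ these proportions add up to $1$, so by \eqref{weight},
\[
Z_k(\mu_p)=\sum_{\Gamma(t_-)=n,\ \Gamma(t_+)=m}P_{\mu_p}(t_-)\,P_{\mu_p}(t_+)\,\rho(t_-,t_+)\in(0,1].
\]
The probability that $(\rT_-,\rT_+)=(t_-,t_+)$ is the corresponding term divided by $Z_k(\mu_p)$.
With $R=2\rho(\sigma_-,\sigma_+)$, the law of $(\rT_-,\rT_+)$ is therefore that of
$(\sigma_-,\sigma_+)$ weighted by $R/\bE[R]$.

If $k$ is odd, $t$ has exactly two central edges. The two cuts have first components $t_-$ and $t_+$,
so $\rho=1/2$ unless $t_-=t_+$. If $k$ is even and $\nu(t_+)=1$, there are again exactly two central
edges. The two cuts have first components $t_-$ and $A(t_+)$, so $\rho=1/2$ unless $t_-=A(t_+)$. In
both cases, conditioning on $\sigma_+$ shows that $\bP(R\ne1)\le\kappa$. Since $|R-1|\le1$, we get
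$\bE|R-1|\le\kappa$. The total variation distance is then
\[
\frac12\,\bE\Big|\frac R{\bE[R]}-1\Big|\le\frac12\big|1-\bE[R]\big|+\frac12\,\bE|R-1|\le\kappa .
\qedhere
\]
\end{proof}

\paragraph{Main proof.} Cut $\rT_p$ at $\cE_p$, and call the result $(\rT_{p,-},\rT_{p,+})$. The
heights of both pieces are asymptotic to $rp/2$. By Lemma~\ref{rare}, the bound $\kappa$ of
Lemma~\ref{cut} tends to $0$. Proposition~\ref{height} then shows that the law of
$\big(\phi_p(\rT_{p,+}),\phi_p(\rT_{p,-})\big)$ converges to $N_{r/2}\otimes N_{r/2}$. The
concatenation map
\[
\big((f,z),(f',z')\big)\longmapsto f+f'\big((\cdot-z)_+\big)
\]
is continuous from $\bS^2$ to $\bC$, and it sends $N_{r/2}\otimes N_{r/2}$ to $\bQ_r$.

Finally, $C(\rT_p,\cE_p)$ consists of an up-step, the contour of $\rT_{p,+}$ raised by $1$, a
down-step, and the contour of $\rT_{p,-}$. As contour functions are $1$-Lipschitz, it is within
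uniform distance $2$ of the concatenation of the contours of $\rT_{p,+}$ and $\rT_{p,-}$. After
rescaling, the error is at most $2/p$. This proves Theorem~\ref{main}. \qed

\end{document}
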